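# Intrinsic Universality of Reeb Graph Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Bjerkevik and Fluhr showed that the universal distance between two Reeb graphs is at most 5 times their interleaving distance and at most 3 times their functional distortion or functional contortion distance. We prove that along a chain of Reeb graphs these factors apply only to one longest step, while every other step counts with factor 1. The resulting bounds are tight for every sequence of step lengths, and the bound by the interleaving distance holds for Reeb spaces over any metric space. It follows that the intrinsic metric of each of the three distances is exactly the universal distance. For finite Reeb graphs we prove the same for the bottleneck distance, and we show that shortest paths exist.

## 1 Introduction

The *Reeb graph* of a real-valued function is obtained by collapsing each connected component of each level set to a point. For maps to more general targets, the same construction gives the *Reeb space* [12].

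A distance between Reeb graphs is *stable* if it is bounded by $\|\tilde f-\tilde g\|_\infty$ whenever the graphs come from functions $\tilde f,\tilde g$ on a common domain. The largest stable distance is the *universal distance* $d_U$ [4]. Other stable distances are the interleaving distance $d_I$ [11], the functional distortion distance $d_{FD}$ [3], and the functional contortion distance $d_{FC}$ [2]. They satisfy
$$d_I\le d_{FD}\le d_{FC}\le d_U. \tag{1}$$
Whenever $d'$ precedes $d$ in this list, put $C=5$ if $(d',d)=(d_I,d_U)$, and $C=3$ in the other five cases. The main theorem of Bauer, Bjerkevik and Fluhr [2], which extends [5], states that $d\le Cd'$. They also show that none of the six constants can be lowered.

One may ask whether these losses accumulate when a Reeb graph is changed in several steps, of sizes $\delta_1,\dots,\delta_n$ with respect to $d'$. The theorem of [2] bounds the total change with respect to $d$ by $C\sum_i\delta_i$. We show that the loss occurs only once, and we determine the optimal bound.

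**Theorem 1** (Tight chain bounds for Reeb graph distances). *Let $d',d,C$ be as above, and let $\delta_1,\dots,\delta_n\ge0$. If $F_0,\dots,F_n$ are Reeb graphs with $d'(F_{i-1},F_i)\le\delta_i$ for all $i$, then*
$$d(F_0,F_n)\le\sum_{i=1}^n\delta_i+(C-1)\max_i\delta_i .$$
*In all six cases and for all $\delta_1,\dots,\delta_n$, the right-hand side is the supremum of $d(F_0,F_n)$ over such chains.*

The case $n=1$ consists of the bounds of [2]. As soon as two of the $\delta_i$ are positive, the new bound is strictly smaller than $C\sum_i\delta_i$.

The comparison of $d_U$ with $d_I$ needs no assumption of dimension, compactness or constructibility.

**Theorem 2** (Quasi-universality for Reeb spaces). *For Reeb spaces over any metric space $M$, we have $d_I\le d_U$ and*
$$d_U(F_0,F_n)\le\sum_{i=1}^n d_I(F_{i-1},F_i)+4\max_i d_I(F_{i-1},F_i).$$
*In particular, $d_U\le5d_I$. The chain bound is tight whenever $M$ contains an isometric copy of $\mathbb R$.*

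The error term in these theorems vanishes as the steps become small. This turns universality up to a constant into exact universality for the *intrinsic metric* $\hat d$, the infimum of the $d$-lengths of paths with given endpoints.

**Theorem 3** (Universality of the intrinsic distances). *Every path of Reeb graphs has the same length for all four distances in (1), and*
$$\hat d_I=\hat d_{FD}=\hat d_{FC}=d_U .$$
*Likewise, $\hat d_I=d_U$ on the class of Reeb spaces over a normed vector space, and on the class of polyhedral Reeb spaces over $\mathbb R^m$.*

Finally, we consider the bottleneck distance $d_B$ between extended persistence diagrams. It can vanish on non-isomorphic Reeb graphs, so it is not quasi-universal. Nevertheless, it gives the correct length to every $d_U$-continuous path.

**Theorem 4** (Universality of the intrinsic bottleneck distance). *Every path of finite Reeb graphs has the same length for $d_B$ as for $d_U$. Any two finite Reeb graphs $F,G$ are joined by such a path of length $d_U(F,G)$. Hence, on finite Reeb graphs,*
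$$\hat d_B=\hat d_I=\hat d_{FD}=\hat d_{FC}=d_U,$$
*and shortest paths exist.*

Intrinsic metrics on Reeb graphs were introduced by Carrière and Oudot [7]. They proved $\hat d_{FD}/22\le\hat d_B\le2\hat d_{FD}$ and asked whether shortest paths exist. Theorem 4 replaces both constants by 1 and answers their question.

We prove the upper bounds of Theorems 1 and 2 in Section 3, their tightness in Section 4, Theorem 3 in Section 5, and Theorem 4 in Section 6. The construction for a single step and the shapes of the extremal examples come from [2]. The main new ingredient is the concatenation in Lemma 16.

For merge trees, where $d_I$ is itself universal [2], Gasparovic et al. [13] proved that $d_I$ is intrinsic, and Beers and Grindstaff [6] proved $\hat d_B=d_I$. In a different setting, Ali and Needham [1] identified the intrinsic interleaving distance on rectangle-decomposable persistence modules with the bottleneck distance.

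## 2 Preliminaries

Throughout, $(M,\rho)$ is a metric space, connected sets are nonempty, and $[t\pm\delta]=[t-\delta,t+\delta]$. Points or sets are *connected in* a space if they lie in a single component of it.

**Definition 5** (Reeb space, Reeb graph). A *Reeb space* over $M$ is a nonempty locally connected space $F$ with a continuous map $f\colon F\to M$ whose fibers are totally disconnected. It is *polyhedral* if $F$ is a compact polyhedron and $f$ is a piecewise linear (PL) map to $\mathbb R^m$, equipped with some norm.

A *Reeb graph* is a connected CW complex $F$ of dimension exactly one, with a continuous *height* function $f\colon F\to\mathbb R$ that embeds each edge, such that the preimage of each bounded interval meets finitely many cells. It is *finite* if it has finitely many cells.

We parametrize the edges of a Reeb graph by height, so that $f$ is proper and PL.

A continuous map $\tilde f\colon X\to M$ *induces* the quotient $\mathcal R(X,\tilde f)$, in which each component of each fiber is collapsed to a point. If $X$ is nonempty and locally connected, this is a Reeb space. Indeed, local connectedness passes to quotients, and the space of components of any space is totally disconnected.

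A proper PL map from a locally compact polyhedron to $\mathbb R^m$ induces a polyhedron with a PL map; see [14] and also [12]. In particular, a nonconstant proper PL function on a connected polyhedron induces a Reeb graph, which is finite if the polyhedron is compact.

**Definition 6** (Universal distance [2, 4]). The distance $d_U(F,G)$ is the infimum of $\sup_{p\in X}\rho(\tilde f(p),\tilde g(p))$ over all spaces $X$ with maps $\tilde f,\tilde g$ that induce $(F,f)$ and $(G,g)$, up to isomorphism.

For open $U\subseteq M$, let $U^\delta$ be its open $\delta$-neighborhood. Let $\mathsf F(U)$ and $\mathsf G(U)$ be the sets of components of $f^{-1}(U)$ and $g^{-1}(U)$.

**Definition 7** (Interleaving distance [11, 15]). For $\delta>0$, a *$\delta$-interleaving* consists of maps $\phi_U\colon\mathsf F(U)\to\mathsf G(U^\delta)$ and $\psi_U\colon\mathsf G(U)\to\mathsf F(U^\delta)$, natural with respect to inclusions of open sets. We require that $A$ and $\psi_{U^\delta}\phi_U(A)$ are connected in $f^{-1}(U^{2\delta})$ for all $A\in\mathsf F(U)$, and symmetrically for $G$. The infimum of such $\delta$ is $d_I(F,G)$.

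For Reeb graphs, this is equivalent to the definition by smoothings used in [2]; see [11].

**Definition 8** (Functional distortion and contortion distances [2, 3]). Let $\phi\colon F\to G$ and $\psi\colon G\to F$ be continuous maps between Reeb graphs that change heights by at most $\delta$. Let $d_f(x,x')$ be the infimum of the lengths of intervals $I$ such that $x,x'$ are connected in $f^{-1}(I)$.

- The maps form a *$\delta$-distortion pair* if $|d_f(x,x')-d_g(y,y')|\le2\delta$ whenever each of $(x,y)$ and $(x',y')$ has the form $(p,\phi(p))$ or $(\psi(q),q)$.
- They form a *$\delta$-contortion pair* if $x$ and $\psi\phi(x)$ are connected in $f^{-1}[g(\phi(x))\pm\delta]$ for all $x\in F$, and symmetrically for all $y\in G$.

The respective infima of $\delta$ are $d_{FD}(F,G)$ and $d_{FC}(F,G)$.

From [2, Section 3.1] we use the inequalities (1) and the fact that every $\delta$-contortion pair is a $\delta$-distortion pair.

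## 3 Chain bounds for Reeb graph distances

In Section 3.1 we describe $d_U$ and $d_I$ by relations, and in Section 3.2 we show how to concatenate these relations. The upper bounds follow in Sections 3.3 and 3.4. Unless stated otherwise, $F,G,H$ are Reeb spaces over $M$.

### 3.1 Describing the distances by relations

For a relation $R\subseteq F\times G$, we write $R(A)$ for the image of a set $A$, $R^{-1}$ for the inverse relation, and $SR$ for the composite "first $R$, then $S$". We identify maps with their graphs. The *cost* of $R$ is
$$\|R\|=\sup_{(x,y)\in R}\rho(f(x),g(y)).$$
Thus $\|R^{-1}\|=\|R\|$ and $\|SR\|\le\|S\|+\|R\|$.

**Definition 9** (Coupling). A relation is *connective* if it maps connected sets to connected sets. A relation $Z$ is a *coupling* if both $Z$ and $Z^{-1}$ are connective.

Continuous maps are connective, and so are composites of connective relations.

**Lemma 10.** *Suppose that $R(x)$ is connected for every $x\in F$. If $R$ contains a connective relation, or if $R$ is open in $F\times G$, then $R$ is connective.*

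*Proof.* Let $A$ be connected. If $R_0\subseteq R$ is connective, then $R(A)$ is the union of the connected set $R_0(A)$ and the connected sets $R(x)$, $x\in A$, each of which meets $R_0(A)$.

Now let $R$ be open, and suppose that $R(A)$ splits into nonempty relatively open sets $V_1,V_2$. Each $R(x)$ with $x\in A$ lies in one of them. Hence $A\cap R^{-1}(V_1)$ and $A\cap R^{-1}(V_2)$ split $A$ into nonempty relatively open sets, a contradiction. ∎

**Lemma 11.** *The distance $d_U(F,G)$ is the infimum of the costs of couplings, and also of open couplings. On an open coupling, the maps $f\circ\mathrm{pr}_F$ and $g\circ\mathrm{pr}_G$ induce $F$ and $G$.*

*Proof.* The projection from an open coupling to $F$ is an open surjection, hence a quotient map, and its fibers are connected. Since $f$ has totally disconnected fibers, the fibers of the projection are exactly the components of the fibers of $f\circ\mathrm{pr}_F$. This proves the last assertion. In particular, every open coupling has cost at least $d_U(F,G)$.

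Suppose next that $Z$ and $Z^{-1}$ map connected *open* sets to connected sets. Fix $\epsilon>0$, and call a connected open set *small* if its image in $M$ has diameter at most $\epsilon$. Let $Z'$ be the union of all products $A\times B$ of small sets that meet $Z$. Then $Z'$ is open and $\|Z'\|\le\|Z\|+2\epsilon$.

For $x\in F$, let $N$ be the union of the small sets containing $x$. Then $Z'(x)$ is the union of the small sets that meet the connected set $Z(N)$. These sets cover $Z(N)$, so $Z'(x)$ is connected. By symmetry and Lemma 10, $Z'$ is an open coupling.

This construction applies to every coupling $Z$. It also applies to $Z=q_Gq_F^{-1}$, where $q_F,q_G$ are the quotient maps from a space $X$ as in Definition 6. Indeed, over a connected open set $A$, the map $q_F$ restricts to a quotient map with connected fibers, so $q_F^{-1}(A)$ is connected. As $\|q_Gq_F^{-1}\|=\sup_X\rho(\tilde f,\tilde g)$, the three infima agree. ∎

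**Definition 12** (Relational interleaving). Let $\Phi\subseteq F\times G$ and $\Psi\subseteq G\times F$ be connective. *Return sets* for $(\Phi,\Psi)$ are connected sets
$$K(x)\supseteq\{x\}\cup\Psi\Phi(x),\qquad K(y)\supseteq\{y\}\cup\Phi\Psi(y)\qquad(x\in F,\ y\in G).$$
The pair is a *relational $\delta$-interleaving* if $\|\Phi\|,\|\Psi\|\le\delta$ and it has return sets such that $f(K(x))$ lies within distance $2\delta$ of $f(x)$, and $g(K(y))$ lies within distance $2\delta$ of $g(y)$.

If $\|\Phi\|,\|\Psi\|\le\delta$ and $x\in\Psi\Phi(x)$, then the choice $K(x)=\Psi\Phi(x)$ meets this requirement.

**Lemma 13.** *If a relational $\delta$-interleaving exists, then $d_I(F,G)\le\delta$. If $d_I(F,G)<\delta$, then there is one consisting of open relations.*

*Proof.* Let $(\Phi,\Psi)$ be a relational $\delta$-interleaving, and let $r>\delta$. For $A\in\mathsf F(U)$, let $\phi_U(A)$ be the component of $g^{-1}(U^r)$ containing $\Phi(A)$, and define $\psi_U$ likewise. These maps are natural. For $x\in A$, the set $K(x)\subseteq f^{-1}(U^{2r})$ meets both $A$ and $\psi_{U^r}\phi_U(A)$. By symmetry, we obtain an $r$-interleaving.

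Conversely, take an $r$-interleaving with $r<\delta$, and put $\epsilon=\delta-r$. Let
$$\Phi=\bigcup A\times\phi_U(A),$$
where $U$ ranges over the open sets of diameter at most $\epsilon$ and $A$ over $\mathsf F(U)$. Define $\Psi$ likewise. Both relations have cost at most $\delta$, and they are open by local connectedness. Any two of the connected sets $\phi_U(A)$, $\phi_{U'}(A')$ that make up $\Phi(x)$ intersect, by naturality applied to the component of $x$ in $f^{-1}(U\cap U')$. So $\Phi$ is connective by Lemma 10, and so is $\Psi$.

Let $x'\in\Psi\Phi(x)$. Then there are $U,V$ of diameter at most $\epsilon$, components $A\in\mathsf F(U)$ and $B\in\mathsf G(V)$, and a point $y$, such that
$$x\in A,\qquad y\in\phi_U(A)\cap B,\qquad x'\in\psi_V(B).$$
Naturality, applied to the component of $y$ in $g^{-1}(V\cap U^r)$, shows that $\psi_V(B)$ meets $\psi_{U^r}\phi_U(A)$. Hence $x$ and $x'$ are connected in $f^{-1}(U^{2r}\cup V^r)$. The set $U^{2r}\cup V^r$ lies within distance $2\delta$ of $f(x)$. We may therefore take for $K(x)$ the component of $x$ over the closed ball of radius $2\delta$ about $f(x)$. The sets $K(y)$ are obtained symmetrically. ∎

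### 3.2 Concatenating couplings

Composing couplings adds up their full costs. To do better, we keep track of a cheaper relation in each direction inside the coupling.

**Definition 14** (Link). A *$(\delta,\kappa)$-link* from $F$ to $G$ is a triple $(\Phi,\Psi,Z)$, where $\Phi\subseteq F\times G$ and $\Psi\subseteq G\times F$ are connective relations of cost at most $\delta$, and $Z\supseteq\Phi\cup\Psi^{-1}$ is a coupling of cost at most $\delta+\kappa$.

The *reverse* $(\Psi,\Phi,Z^{-1})$ is then a $(\delta,\kappa)$-link from $G$ to $F$. The next lemma restates the construction of [2, Sections 3.2 and 3.3] in these terms.

**Lemma 15.** *Let $\Phi,\Psi$ be connective relations of cost at most $\delta$, with return sets whose images in $M$ have diameter at most $\kappa$. Then they extend to a $(\delta,\kappa)$-link.*

*Proof.* Put
$$Z=\bigcup_{x\in F}K(x)\times\Phi(K(x))\ \cup\ \bigcup_{y\in G}\Psi(K(y))\times K(y).$$
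This relation contains $\Phi\cup\Psi^{-1}$, and its cost is at most $\delta+\kappa$ by the triangle inequality.

For $z\in F$, the set $Z(z)$ is the union of the connected sets $\Phi(K(x))$ with $z\in K(x)$ and the connected sets $K(y)$ with $z\in\Psi(K(y))$. Those of the first kind contain $\Phi(z)$. Given $K(y)$ of the second kind, choose $w\in K(y)$ with $z\in\Psi(w)$. Then $K(w)$ is also of the second kind, meets $K(y)$, and contains $\Phi\Psi(w)\supseteq\Phi(z)$. Thus $Z(z)$ is connected. By symmetry and Lemma 10, $Z$ is a coupling. ∎

**Lemma 16** (Concatenation). *If there is a $(\delta,\kappa)$-link from $F$ to $G$ and a $(\delta',\kappa')$-link from $G$ to $H$, then there is a $(\delta+\delta',\max\{\kappa,\kappa'\})$-link from $F$ to $H$.*

*Proof.* Let the links be $(\Phi,\Psi,Z)$ and $(\Phi',\Psi',Z')$, and put
$$W=\Phi'Z\ \cup\ Z'\Psi^{-1}\ \subseteq F\times H.$$
We claim that $(\Phi'\Phi,\Psi\Psi',W)$ is the required link. Its first two relations are connective and have cost at most $\delta+\delta'$. Each part of $W$ involves only one of the two couplings, so
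$$\|W\|\le\max\{\delta'+(\delta+\kappa),\ (\delta'+\kappa')+\delta\}.$$
Moreover, $\Phi'\Phi\subseteq\Phi'Z$ and $(\Psi\Psi')^{-1}=(\Psi')^{-1}\Psi^{-1}\subseteq Z'\Psi^{-1}$.

It remains to show that $W$ is a coupling. For $x\in F$,
$$W(x)=\Phi'(Z(x))\ \cup\bigcup_{y\in\Psi^{-1}(x)}Z'(y).$$
The set $\Phi'(Z(x))$ is connected. The index set $\Psi^{-1}(x)$ need not be, but it is contained in $Z(x)$. Hence each of the connected sets $Z'(y)$ shares the nonempty set $\Phi'(y)$ with $\Phi'(Z(x))$. So $W(x)$ is connected, and $W$ is connective by Lemma 10.

Finally, $W^{-1}=\Psi(Z')^{-1}\cup Z^{-1}(\Phi')^{-1}$ is the result of the same construction applied to the reversed links. It is therefore connective as well. ∎

### 3.3 Bounding the universal distance

**Theorem 17.** *Let $\delta=\sum_i\delta_i$ and $\mu=\max_i\delta_i$.*

1. *If $F_0,\dots,F_n$ are Reeb spaces with $d_I(F_{i-1},F_i)\le\delta_i$, then $d_U(F_0,F_n)\le\delta+4\mu$.*
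2. *If they are Reeb graphs with $d_{FD}(F_{i-1},F_i)\le\delta_i$, then $d_U(F_0,F_n)\le\delta+2\mu$.*

*Proof.* The bounds are continuous in the $\delta_i$, so we may assume that the inequalities in the hypotheses are strict.

In the first case, Lemma 13 gives relational $\delta_i$-interleavings. The images of their return sets have diameter at most $4\delta_i$, so Lemma 15 gives $(\delta_i,4\delta_i)$-links.

In the second case, take an $r$-distortion pair $(\phi,\psi)$ between $F_{i-1}$ and $F_i$ with $r<\delta_i$. Comparing $(x,\phi(x))$ with $(\psi\phi(x),\phi(x))$ gives $d_f(x,\psi\phi(x))<2\delta_i$, and symmetrically on $F_i$. So Lemma 15 gives a $(\delta_i,2\delta_i)$-link.

By Lemma 16 and induction, there is a $(\delta,4\mu)$-link, respectively a $(\delta,2\mu)$-link, from $F_0$ to $F_n$. Now apply Lemma 11. ∎

If $Z$ is a coupling of finite cost, then $(Z,Z^{-1})$ is a relational $\|Z\|$-interleaving, since $x\in Z^{-1}Z(x)$ and $y\in ZZ^{-1}(y)$. Thus $d_I\le d_U$, and the inequalities of Theorem 2 are proved.

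**Remark 18.** Theorem 2 has no counterpart for $d_{FD}$ or $d_{FC}$, because distances based on continuous maps are not stable over $\mathbb R^2$. Let $F=[0,1]^2$, and let $G$ be the 1-skeleton of its subdivision into $k^2$ equal squares $Q$, with $k$ odd. The coupling $\bigcup_Q Q\times\partial Q$ has Euclidean cost $\sqrt2/k$. But a continuous map $F\to G$ omits the center of $F$, so by Brouwer's theorem it moves some point by at least $1/2$.

### 3.4 Bounding the functional contortion distance

We pass from relations to maps by a subdivision argument similar to those in [5] and [2, Section 3.4].

**Lemma 19.** *Every open connective relation $\Phi$ between Reeb graphs $F$ and $G$ contains a continuous map $F\to G$.*

*Proof.* The sets $\Phi^{-1}(y)$ form an open cover of $F$. Subdivide $F$ so that each closed edge $e$ has a point $y_e$ with $e\times\{y_e\}\subseteq\Phi$. For each vertex $v$, choose $y_v\in\Phi(v)$.

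If $v\in e$, join $y_v$ to $y_e$ by a path in the connected open set $\Phi(v)$. By compactness, this path lies in $\Phi(x)$ for all $x$ in a short segment of $e$ starting at $v$. Let the map traverse these paths on these segments, and let it be constant with value $y_e$ on the rest of $e$. ∎

**Theorem 20.** *If $F_0,\dots,F_n$ are Reeb graphs with $d_I(F_{i-1},F_i)\le\delta_i$, then*
$$d_{FC}(F_0,F_n)\le D:=\sum_i\delta_i+2\max_i\delta_i.$$

*Proof.* We may again assume strict inequalities. By Lemmas 13 and 19, there are continuous maps $\phi_i\colon F_{i-1}\to F_i$ and $\psi_i\colon F_i\to F_{i-1}$ forming relational $\delta_i$-interleavings, with return sets $K_i(\cdot)$. The maps $\phi=\phi_n\cdots\phi_1$ and $\psi=\psi_1\cdots\psi_n$ have cost at most $D$.

Given $x_0\in F_0$, put $x_i=\phi_i(x_{i-1})$ and $z_i=\psi_1\cdots\psi_i(x_i)$. Then $z_0=x_0$ and $z_n=\psi\phi(x_0)$. The connected set $\psi_1\cdots\psi_{i-1}(K_i(x_{i-1}))$ contains $z_{i-1}$ and $z_i$. The heights of its points differ from the height $f_n(x_n)$ by at most
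$$\sum_{j<i}\delta_j+2\delta_i+\sum_{j\ge i}\delta_j\le D.$$
Hence $x_0$ and $\psi\phi(x_0)$ are connected in $f_0^{-1}[f_n(\phi(x_0))\pm D]$. By symmetry, $(\phi,\psi)$ is a $D$-contortion pair. ∎

Together with (1), Theorems 17 and 20 give all six inequalities of Theorem 1.

## 4 Tightness of the chain bounds

There is nothing to prove if all $\delta_i$ vanish. Otherwise, rescale so that a largest step is $\delta_k=1$, and put $s=\sum_{i\ne k}\delta_i$. The bound in Theorem 1 is then $C+s$.

For each small $\eta>0$, it suffices to find families of Reeb graphs $F^t,G^t$, $t\in[0,s]$, that are 1-Lipschitz in $t$ with respect to $d_U$ and satisfy
$$d'(F^t,G^t)\le1\ \text{ for all }t,\qquad d(F^s,G^0)\ge C+s-\eta. \tag{2}$$
Indeed, the chain
$$F_i=F^{\,s-\delta_1-\dots-\delta_i}\quad(i<k),\qquad F_i=G^{\,\delta_{i+1}+\dots+\delta_n}\quad(i\ge k)$$
then runs from $F^s$ to $G^0$ and satisfies $d'(F_{i-1},F_i)\le\delta_i$.

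By (1), the case $(d',d)=(d_{FD},d_{FC})$ implies the cases $(d_{FD},d_U)$ and $(d_I,d_{FC})$. This leaves four cases. For these we adapt the examples of [2, Section 4], and show that moving the graphs apart by $s$ increases the lower bounds by $s$.

### 4.1 Lower bounds for the universal distance

We treat $d'=d_{FC}$, $C=3$ and $d'=d_I$, $C=5$ together. Let $0<\eta<1$, and put
$$w=C-1-\eta,\qquad D=C+s-\eta.$$
Choose an integer $N$ with $\ell:=N\eta\ge2D$.

The graph $(G,g)$ is a comb. Its spine is a monotone segment with heights $[0,\ell]$. For $j=0,\dots,N$, a tooth $T_j$ rises from the spine point $m_j$ of height $j\eta$ to the height $t_j=\ell+2D(j+1)$. Let $A_j$ be the part of $T_j$ of height at least $j\eta+w$.

Let $F$ consist of two copies of $G$ glued along
$$A=\{m_0\}\cup A_0\cup\dots\cup A_N.$$
Let $\pi\colon F\to G$ be the folding map, let $\iota\colon G\to F$ be the inclusion of the first copy, and put $h=g\circ\pi$. The families
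$$F^t=(F,h+1+t),\qquad G^t=(G,g+t)$$
are 1-Lipschitz.

**Lemma 21.** *We have $d'(F^t,G^t)\le1$.*

*Proof.* We may take $t=0$. We claim that for every $y\in G$ and every interval $I=[c,c+w+\eta]$ containing $g(y)$, there is a path from $y$ to $A$ in $g^{-1}(I)$.

Assume $y\notin A$. If $y\in T_j$ with $j\eta\le c$, go up to $A_j$. Otherwise, go down to the spine and along it until reaching $m_0$ or height $c$. In the latter case, go up to the next point $m_j$, for which $j\eta\le c+\eta$, and then along $T_j$ to $A_j$. This proves the claim.

Taking this path in both copies shows that the points of $\pi^{-1}(y)$ are connected in $h^{-1}(I)$. Note also that $\pi\iota$ is the identity, and that $\pi$ and $\iota$ have cost 1. For $C=3$, the choice $I=[g(y)-2,g(y)]$ shows that $(\pi,\iota)$ is a 1-contortion pair. For $C=5$, the choice $I=[g(y)\pm2]$ shows that it is a relational 1-interleaving. ∎

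**Lemma 22.** *We have $d_U(F^s,G^0)\ge D$.*

*Proof.* Put $\sigma=1+s$ and $f=h+\sigma$, so that $D=w+\sigma$. Suppose that $Z$ is a coupling of cost less than $D$. We first show, by downward induction on $j$, that
$$Z(A_j)\subseteq T_j\setminus\{m_j\}. \tag{3}$$
Since $f\ge j\eta+D$ on $A_j$, the connected set $Z(A_j)$ avoids $m_j$. So it suffices to show that it meets $T_j$.

Let $p_j\in F$ be the top of $A_j$, and let $y\in Z(p_j)$. Then $g(y)>t_j+\sigma-D$, which forces $y\in T_i$ for some $i\ge j$. Suppose $i>j$. By induction, there is a point $y'\in Z(p_i)\subseteq T_i$. The segment $J\subseteq T_i$ from $y$ to $y'$ lies above height $t_j+\sigma-D$. Hence $Z^{-1}(J)$ is a connected set containing $p_i$ and $p_j$ on which $h>t_j-2D\ge\ell$. Its image under $\pi$ joins two teeth without meeting the spine, which is impossible. This proves (3).

By (3), the connected set $Z^{-1}(m_N)$ avoids every $A_j$. It also avoids $m_0$, because $g(m_N)-f(m_0)=\ell-\sigma\ge D$. It therefore lies in one of the two copies of $G\setminus A$, and it is disjoint from the other copy $G'\subseteq F$ of $G$. Now $Z(G')$ is connected and avoids $m_N$, yet by (3) it meets both $T_0$ and $T_N$. This is a contradiction. ∎

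This establishes (2) in both cases. By Lemmas 11 and 13, neither $d_U$ nor $d_I$ changes when the target is embedded isometrically into a larger metric space. So the same example completes the proof of Theorem 2.

### 4.2 Lower bounds for the contortion and distortion distances

For $0\le c'\le c$, let $P(c,c')$ be the following tree. It has a *trunk* with heights $\mathbb R$, and a *branch* that leaves the trunk at height $c$, descends along an edge to height $c'$, and then ascends along a ray to $+\infty$. If $c=c'$, the descending edge is omitted. Let $Q(c,c')$ be obtained by attaching a second branch, the mirror image of the first under $u\mapsto-u$.

Put $D=3+s$. We use the families
$$F^t=P(3+t,1+t),\qquad G^t=P(t,t),$$
and the same families with $Q$ in place of $P$. The former consist of vertical translates, so they are 1-Lipschitz. For the latter, let $0\le r\le c'$. Collapsing the trunk segment $[-r,r]$ and moving everything else by $r$ towards height 0 gives a coupling of cost $r$ between $Q(c,c')$ and $Q(c-r,c'-r)$. So these families are 1-Lipschitz too.

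In both cases, let $q$ be the branch point of $G^0$. Let $L\subseteq F^s$ be the union of the upper branch and the part of the trunk of height at least $D$.

**Lemma 23.** *For every $\epsilon$-distortion pair $(\phi,\psi)$ between $F^s$ and $G^0$, there is a point $p\in L$ with $\phi(p)=q$.*

*Proof.* For large $r$, let $x,x'\in L$ be the two points of height $r$. Their images have heights in $[r\pm\epsilon]$, and
$$d_g(\phi(x),\phi(x'))\ge d_f(x,x')-2\epsilon\ge r-D-2\epsilon>2\epsilon.$$
So the images lie on different upward rays from $q$, and the connected set $\phi(L)$ contains $q$. ∎

**The case $(d',d)=(d_{FD},d_{FC})$.** We use the trees $P$. It is shown in [2, Section 4.1] that $d_{FD}(P(3,1),P(0,0))\le1$. By translation, $d_{FD}(F^t,G^t)\le1$ for all $t$.

Let $(\phi,\psi)$ be an $\epsilon$-contortion pair between $F^s$ and $G^0$, and take $p$ from Lemma 23. Then $p$ and $\psi(q)$ are connected in $f^{-1}[-\epsilon,\epsilon]$. Moreover, $\psi$ maps the downward ray from $q$ to a connected subset of $f^{-1}(-\infty,\epsilon]$ that is unbounded below. Every connected set that meets $L$ and is unbounded below contains the trunk point of height $D$. Hence $\epsilon\ge D$, and (2) holds.

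**The case $(d',d)=(d_I,d_{FD})$.** We use the trees $Q$. Given an $\epsilon$-distortion pair between $F^s$ and $G^0$, Lemma 23 and its mirror image give a point $p\in L$ and a point $p'$ in the mirror image of $L$, with $\phi(p)=\phi(p')=q$. Every path between them contains the trunk segment $[-D,D]$. Hence $2D\le d_f(p,p')\le2\epsilon$, and $d_{FD}(F^s,G^0)\ge D$.

It remains to construct a relational 1-interleaving $(\phi,\Psi)$ between $F^t$ and $G^t$. We describe it on the trunks and the upper branches, and extend it by mirror symmetry. The sets
$$S=f^{-1}[t+1,t+3],\qquad S'=g^{-1}[t,t+2]$$
are connected.

The continuous map $\phi$ sends height $u$ to height $\operatorname{sgn}(u)\max\{|u|-1,0\}$. It takes the trunk and the descending edge to the trunk, and the ray to the ray.

The relation $\Psi$ sends the trunk point of height $u$ to the trunk segment $[u\pm1]$. It sends the ray point of height $u$

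- to the trunk point of height $u+1$, if $t<u<t+2$;
- to the set $S$, if $u=t+2$;
- to the ray point of height $u+1$, if $u>t+2$.

The values at the break points $u=t$ and $u=t+2$ are connected and contain the one-sided limits, so $\Psi$ is connective. Both $\phi$ and $\Psi$ have cost 1.

We have $x\in\Psi\phi(x)$ for $x$ on the trunk or above $S$, and $y\in\phi\Psi(y)$ for $y$ on the trunk or above $S'$. These points therefore have suitable return sets. Every remaining point $x$ of the upper branch lies in $S$, and $\Psi\phi(x)$ meets $S$, so we take $K(x)=S\cup\Psi\phi(x)$. Every remaining point $y$ lies in $S'$ and satisfies $\phi\Psi(y)\subseteq\phi(S)\subseteq S'$, so we take $K(y)=S'$.

Thus $d_I(F^t,G^t)\le1$. This gives (2) and completes the proof of Theorem 1.

## 5 Universality of the intrinsic distances

By Lemma 11, $d_U$ satisfies the triangle inequality, since couplings compose. A *path* in a class of Reeb spaces is a $d_U$-continuous map $\gamma$ from $[0,1]$ to that class. By Theorems 1 and 2, using $d_I$ gives the same paths, and for Reeb graphs so does using $d_{FD}$, as in [7]. The *length* of $\gamma$ for a distance $d$ is
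$$L_d(\gamma)=\sup_{0=t_0<\dots<t_n=1}\ \sum_{i=1}^n d(\gamma(t_{i-1}),\gamma(t_i)).$$
We let $\hat d(F,G)$ be the infimum of $L_d(\gamma)$ over the paths from $F$ to $G$ in the class.

**Proposition 24.** *Every path of Reeb spaces over any metric space satisfies $L_{d_I}(\gamma)=L_{d_U}(\gamma)$.*

*Proof.* Let $0\le a<b\le1$ and $\epsilon>0$. By uniform continuity, $[a,b]$ has a partition whose steps have $d_I$-size at most $\epsilon$. Theorem 2 gives
$$d_U(\gamma(a),\gamma(b))\le L_{d_I}(\gamma|_{[a,b]})+4\epsilon.$$
Letting $\epsilon\to0$ and summing over any partition of $[0,1]$ yields $L_{d_U}(\gamma)\le L_{d_I}(\gamma)$. The opposite inequality follows from $d_I\le d_U$. ∎

We will obtain short paths by linear interpolation. To keep them within the given class, we need a polyhedral version of Lemma 11.

**Lemma 25.** *Let $F,G$ be two Reeb graphs or two polyhedral Reeb spaces, and let $r>d_U(F,G)$. After subdividing $F$ and $G$, there is a union $X\subseteq F\times G$ of products of closed simplices, with $\|X\|\le r$, on which $\tilde f=f\circ\mathrm{pr}_F$ and $\tilde g=g\circ\mathrm{pr}_G$ are proper PL maps inducing $F$ and $G$. Every simplex of $F$ is a factor of one of these products.*

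*Proof.* Choose a coupling $Z$ and $\epsilon>0$ with $\|Z\|+2\epsilon\le r$. Subdivide so that $f$ and $g$ are affine on simplices, with images of diameter at most $\epsilon$. Let $X$ be the union of all products of closed simplices that meet $Z$. Then $\|X\|\le r$, and the last assertion holds.

For $x\in F$, let $N$ be the union of the closed simplices containing $x$. Then $X(x)$ is the union of the closed simplices meeting the connected set $Z(N)$, so it is connected. The same holds for the fibers over $G$.

Since $X$ is closed, has finite cost, and $f,g$ are proper, both projections are proper surjections. They are therefore quotient maps with connected fibers, and we conclude as in Lemma 11. ∎

*Proof of Theorem 3.* Proposition 24 and (1) give the equality of lengths. They also show that each of the intrinsic metrics is at least $d_U$.

For the converse, let $r>d_U(F,G)$. For Reeb graphs and polyhedral Reeb spaces, take $X,\tilde f,\tilde g$ from Lemma 25. For general Reeb spaces over a normed space, let $X$ be an open coupling of cost at most $r$, which is locally connected, with the maps given by Lemma 11. Put
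$$h_t=(1-t)\tilde f+t\tilde g,\qquad\gamma(t)=\mathcal R(X,h_t). \tag{4}$$
By Definition 6, $d_U(\gamma(t),\gamma(t'))\le r|t-t'|$. So $\gamma$ is a path from $F$ to $G$ of length at most $r$.

This path stays in the class under consideration, by the facts recalled after Definition 5. In the case of Reeb graphs, note that $X$ is connected, and that $h_t$ is proper because it stays at bounded distance from $\tilde f$. For $t<1$, it is also nonconstant on any set $e\times\{y\}\subseteq X$ with $e$ an edge. Letting $r\to d_U(F,G)$ finishes the proof. ∎

Since $d_I$, $d_{FD}$ and $d_{FC}$ differ from $d_U$, it follows that none of them is intrinsic on Reeb graphs.

## 6 Universality of the intrinsic bottleneck distance

In this section, all Reeb graphs are finite. We first construct shortest paths and then compute their lengths for the bottleneck distance.

### 6.1 Shortest paths

**Proposition 26.** *Any two finite Reeb graphs $F,G$ are joined by a path of finite Reeb graphs of $d_U$-length $\delta=d_U(F,G)$.*

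*Proof.* The coupling $F\times G$ shows that $\delta<\infty$. If $\delta=0$, then $d_I(F,G)=0$, so $F$ and $G$ are isomorphic [11]. Assume $\delta>0$, and let $V$ be the finite set of vertex heights of $F$ and $G$.

The set $V+\delta\mathbb Z$ is discrete. Choose a nondecreasing PL function $\theta_0\colon\mathbb R\to\mathbb R$ with $\theta_0(u+\delta)=\theta_0(u)+\delta$ that is constant with value $v$ near each $v\in V+\delta\mathbb Z$. For $\lambda<1$ close enough to 1, the function $\theta(u)=\theta_0(\lambda u)$ fixes $V$ pointwise. It also satisfies
$$|u-u'|\le\delta/\lambda\quad\Longrightarrow\quad|\theta(u)-\theta(u')|\le\delta.$$
Take $X,\tilde f,\tilde g$ from Lemma 25 with $r=\delta/\lambda$. Then $X$ is compact, and $\|\theta\tilde f-\theta\tilde g\|_\infty\le\delta$.

Since $\theta$ is nondecreasing and fixes $V$, applying it on each original edge of $F$ defines a continuous surjection $\theta_F\colon F\to F$ with $f\theta_F=\theta f$. Its fibers are points, segments, or stars around vertices, so they are connected. Thus $\theta_F\circ\mathrm{pr}_F\colon X\to F$ is a quotient map with connected fibers, and $\theta\tilde f$ still induces $F$. Likewise, $\theta\tilde g$ induces $G$.

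Now apply (4) to $\theta\tilde f$ and $\theta\tilde g$. The interpolating functions are PL. They are nonconstant, because $\theta f$ is nonconstant on some edge $e$ of the subdivision and $X$ contains a set $e\times\{y\}$. We obtain a path of finite Reeb graphs of length at most $\delta$, and no path from $F$ to $G$ is shorter. ∎

The proof uses finiteness of $V$. We make no claim about shortest paths between infinite Reeb graphs.

### 6.2 Lengths for the bottleneck distance

We follow the conventions of [7, Section 2]. The extended persistence diagram of a finite Reeb graph has four parts, $\mathrm{Ext}_0^+$, $\mathrm{Ord}_0$, $\mathrm{Rel}_1$ and $\mathrm{Ext}_1^-$. Their points record the height ranges of the whole graph, its downward branches, its upward branches, and its loops. None of these points lies on the diagonal.

The pseudometric $d_B$ is the least cost of a partial matching between two diagrams that respects the four parts. The cost is the largest $\ell^\infty$-distance from a point to its partner or, for an unmatched point, to the diagonal.

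We use the known stability bound $d_B\le d_U$, which can be seen as follows. For PL functions $\tilde f,\tilde g$ as in Lemma 25, the extended persistence diagrams admit a matching of cost at most $\|\tilde f-\tilde g\|_\infty$ that respects the degree and the types Ord, Rel and Ext [10]. The diagrams of the induced Reeb graphs are the four parts listed above [8]. A point of $\mathrm{Ext}_1^-$ matched to a point on or across the diagonal can be left unmatched at no greater cost.

The next lemma uses a local matching argument in the spirit of the Easy Bijection Lemma of [9].

**Lemma 27.** *The class of finite Reeb graphs is a countable union of families on each of which $d_B=d_U$.*

*Proof.* Call a height *critical* if some point at that height does not have exactly one upward and one downward direction. The homology of the sublevel sets changes at $a$ exactly if some point of height $a$ has a number of downward directions other than one. The dual statement holds for superlevel sets. Hence the critical heights $a_1<\dots<a_r$ are exactly the numbers that occur as coordinates in the diagram.

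Taking all points at critical heights as vertices gives a finite graph $\Gamma$ with levels $1,\dots,r$. Up to isomorphism, the Reeb graph is determined by $\Gamma$ and the vector $a$, and we denote it by $\Gamma(a)$.

Define a family by fixing $\Gamma$ and letting $a$ range over a box $I_1\times\dots\times I_r$. Here $I_1<\dots<I_r$ are intervals with rational endpoints and a common length $w$, separated by gaps longer than $2w$. There are countably many such families, and they cover all finite Reeb graphs.

Let $a,a'$ lie in one box. The two height functions can be taken linear on the edges of $\Gamma$, so
$$d_B(\Gamma(a),\Gamma(a'))\le d_U(\Gamma(a),\Gamma(a'))\le\|a-a'\|_\infty\le w.$$
All diagram points are farther than $w$ from the diagonal, so an optimal matching leaves no point unmatched. It can pair a coordinate $a_i$ only with $a_i'$. Since every $a_i$ occurs, its cost is at least $\|a-a'\|_\infty$. ∎

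*Proof of Theorem 4.* Let $\gamma$ be a path of finite Reeb graphs. By Propositions 24 and 26, by (1), and by $d_B\le d_U$, it remains to prove $L_{d_U}(\gamma)\le L_{d_B}(\gamma)$. It suffices to show
$$d_U(\gamma(0),\gamma(1))\le L_{d_B}(\gamma),$$
since this can then be applied to the pieces of any partition. We may assume that the right-hand side is finite. Put
$$u(t)=d_U(\gamma(0),\gamma(t)),\qquad\ell(t)=L_{d_B}(\gamma|_{[0,t]}).$$

By Lemma 27, $[0,1]$ is a countable union of sets on each of which $d_B(\gamma(t),\gamma(t'))=d_U(\gamma(t),\gamma(t'))$. Both sides are continuous in $(t,t')$, so we may replace these sets by their closures. Making them disjoint gives a partition into Borel sets $E_1,E_2,\dots$. For $t,t'\in E_k$,
$$|u(t)-u(t')|\le d_U(\gamma(t),\gamma(t'))=d_B(\gamma(t),\gamma(t'))\le|\ell(t)-\ell(t')|.$$
Thus $u(E_k)$ is the image of $\ell(E_k)$ under a 1-Lipschitz map.

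Since $\ell$ is monotone, the sets $\ell(E_k)$ are Borel subsets of $[0,\ell(1)]$ with countable pairwise intersections. Since $u$ is continuous, the sets $u(E_k)$ cover $[0,u(1)]$. Writing $|\cdot|$ for Lebesgue outer measure, we conclude that
$$u(1)\le\sum_k|u(E_k)|\le\sum_k|\ell(E_k)|\le\ell(1).\qquad∎$$
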